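\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GACconjecture}{Generalized Andrews-Curtis conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\textnormal{M}}
\newcommand{\GACC}{\operatorname{GACC}1}
\newcommand{\GACCw}{\operatorname{GACC}1_{n>w}}
\newcommand{\X}{\mathcal X}
\newcommand{\gb}{\mathbf g}
\newcommand{\hb}{\mathbf h}
\newcommand{\kb}{\mathbf k}
\newcommand{\wb}{\mathbf w}
\newcommand{\zb}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ncl}[1]{\langle #1\rangle^{\Gamma}}

\title[Andrews-Curtis equivalence beyond soluble groups]
{On the generalized Andrews-Curtis conjecture beyond soluble groups}
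\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group satisfies the generalized Andrews-Curtis conjecture of Borovik, Lubotzky and Myasnikov if, for $n\ge 2$, the Andrews-Curtis class of a normally generating $n$-tuple is determined by its class in the abelianization. This is known for finite groups and for finitely generated soluble groups. We prove it for every group with an ascending normal series whose factors are locally virtually soluble or chief, and for every branch group. We also prove the relativised finitary conjecture of the same authors. On the other hand, we show that the generalized conjecture fails for the virtually free group $\SL_2(\mathbb F_3)*\Z/5\Z*\Z$, and that a finitely generated group of weight one can have infinitely many classes of $n$-tuples for any given $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

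Andrews and Curtis \cite{AC65} conjectured that Nielsen transformations and conjugations suffice to turn any $n$ normal generators of the free group $F_n$ into a basis. Borovik, Lubotzky and Myasnikov \cite{BLM05} extended the question to arbitrary groups, and Guyot \cite{Guy18} answered it positively for finitely generated soluble groups. This article examines how far solubility can be relaxed. Our main results are Theorems \ref{ThMain}, \ref{ThRelative} and \ref{ThVF}. The first covers a class which contains all virtually soluble groups and all elementary amenable groups of finite Hirsch length. The second proves a conjecture of \cite{BLM05} on groups with operators. The third provides a virtually free counterexample. In addition, Theorem \ref{ThWeight} answers a question of \cite{Guy18}.

We use the terminology of \cite{Guy18}. An \emph{$n$-vector} of a group $G$ is an element $\gb=(g_1,\dots,g_n)$ of $G^n$. It is \emph{normally generating} if its normal closure $\langle g_1,\dots,g_n\rangle^G$ is $G$. The least length of such a vector is the \emph{weight} $w(G)$. An \emph{elementary $\AC$-transformation} replaces one component $g_i$ by $g_jg_i$ with $j\ne i$, by $g_i^{-1}$, or by $g_i^x=x^{-1}g_ix$ with $x\in G$. The first two kinds are the \emph{elementary Nielsen transformations}. Two vectors are \emph{$\AC$-equivalent} if a finite sequence of elementary $\AC$-transformations takes one to the other. Groups are not assumed to be finitely generated unless this is stated.

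\begin{GACconjecture}[$\GACC$, \cite{BLM05}]
A group $G$ satisfies $\GACC$ if, for all $n\ge2$, two normally generating $n$-vectors of $G$ are $\AC$-equivalent as soon as their images in $G/[G,G]$ are.
\end{GACconjecture}

This property holds for finite groups \cite[Theorem 1.1]{BLM05}, for finitely generated groups all of whose maximal subgroups are normal \cite{Myr16}, and for finitely generated soluble groups \cite{Guy18}. Earlier results on soluble groups are in \cite{Mya84,BKM03,BO12}. A group without the property was found recently by Sadofschi Costa \cite[Corollary C]{SC26}: it is the free product of two copies of the figure-eight knot group.

Let $\X$ be the class of groups $G$ such that every non-trivial quotient of $G$ has a non-trivial normal subgroup which is locally virtually soluble or minimal normal. Equivalently, $G$ has a possibly transfinite ascending normal series in which each factor is locally virtually soluble or is a chief factor of $G$.

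\begin{theorem}\label{ThMain}
Every group in $\X$ satisfies $\GACC$.
\end{theorem}

The class $\X$ contains:
\begin{itemize}
\item the virtually soluble groups;
\item the groups with an ascending normal series whose factors are locally nilpotent or locally finite, in particular the hyperabelian groups;
\item the elementary amenable groups of finite Hirsch length, since these are (locally finite)-by-(virtually soluble) \cite{HL92};
\item the groups with the minimal condition on normal subgroups.
\end{itemize}
Thus Theorem \ref{ThMain} contains the theorems of \cite{BLM05} and \cite{Guy18} on finite and soluble groups. Its proof relies on neither of them.

The first Grigorchuk group was proposed as a test case in \cite{BLM05} and was treated in \cite{Myr16}, using the fact that its maximal subgroups are normal. For branch groups this hypothesis can be removed.

\begin{corollary}\label{CorBranch}
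Every branch group satisfies $\GACC$.
\end{corollary}

In the virtually soluble case we can also allow arbitrary operators.

\begin{theorem}\label{ThRelative}
Let $N$ be a virtually soluble normal subgroup of a group $\Gamma$ and let $n\ge2$. Two $n$-vectors of $\Gamma$ with normal closure $N$ are $\AC$-equivalent if and only if their images in $\Gamma/[N,N]$ are.
\end{theorem}

The case where $N$ is finite and $\Gamma=N\rtimes\Omega$ proves the \emph{Relativised Finitary $\AC$-Conjecture} of \cite[Section 2]{BLM05}.

We turn to negative results. The group of \cite{SC26} contains $\Z^2$, so it is not hyperbolic. We show that $\GACC$ already fails for a finite extension of a free group. Let $T=\SL_2(\mathbb F_3)$ be the binary tetrahedral group, let $a\in T$ be an element of order $6$, and set
$$G_n=T*\langle c\mid c^5\rangle*F(t_2,\dots,t_n)\qquad(n\ge1).$$

\begin{theorem}\label{ThVF}
The vectors $(ac,t_2,\dots,t_n)$ and $(a^4c,t_2,\dots,t_n)$ normally generate $G_n$ and have the same image in its abelianization, but they are not $\AC$-equivalent. In particular, the virtually free group $\SL_2(\mathbb F_3)*\Z/5\Z*\Z$ does not satisfy $\GACC$.
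\end{theorem}

The relative Andrews-Curtis conjecture for $2$-complexes was disproved in \cite[Theorem A]{SC26} with two $2$-cells outside the fixed subcomplex. Our example needs only one cell, although our complexes, unlike those of \cite{SC26}, are not contractible.

\begin{corollary}\label{CorCell}
There are finite simply connected $2$-complexes $X$ and $X'$, each obtained from the same complex $L$ by attaching a single $2$-cell, such that the identity of $L$ extends to a simple homotopy equivalence $X\to X'$, while no $3$-deformation relative to $L$ takes $X$ to $X'$.
\end{corollary}

In Theorem \ref{ThVF}, as in \cite{SC26}, the length of the vectors equals the weight. Following \cite{Guy18}, a finitely generated group $G$ satisfies $\GACCw$ if it has a single class of normally generating $n$-vectors for each $n>w(G)$. Guyot observes that $\GACC$ implies $\GACCw$ and leaves the converse open. We show that $\GACCw$ can fail, and that the converse is false.

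\begin{theorem}\label{ThWeight}
The following hold.
\begin{itemize}
\item[$(i)$] For each $n\ge2$ there is a finitely generated perfect linear group of weight one with infinitely many $\AC$-classes of normally generating $n$-vectors.
\item[$(ii)$] There is a finitely generated group which satisfies $\GACCw$ but not $\GACC$.
\end{itemize}
\end{theorem}

We have not been able to decide whether all amenable groups, or even all elementary amenable groups, satisfy $\GACC$. Nor does Theorem \ref{ThVF} settle the original conjecture, as its proof requires the relations of the finite factors to stay fixed.

Section \ref{SecPos} contains the proofs of Theorems \ref{ThMain} and \ref{ThRelative} and of Corollary \ref{CorBranch}. Theorem \ref{ThVF} and Corollary \ref{CorCell} are proved in Section \ref{SecVF}, and Theorem \ref{ThWeight} in Section \ref{SecWeight}.

Throughout, $[x,y]=x^{-1}y^{-1}xy$, iterated commutators are left-normed, and the derived subgroup of a group $H$ is also written $H'$. We write $\gb\sim\hb$ for $\AC$-equivalence. An \emph{$\M$-transformation} multiplies one component by an element of the normal closure of the others. Both $\M$-transformations and permutations of the components preserve the $\AC$-class. We shall use freely that $\AC$-transformations descend to quotients and can be lifted from them.

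\section{The generalized conjecture for the class $\X$}\label{SecPos}

In this section $n\ge2$ and $N$ is a normal subgroup of a group $\Gamma$. Unless otherwise specified, ``normal'' means normal in $\Gamma$. An \emph{$N$-vector} is an $n$-vector with normal closure $N$. A normal subgroup $M\subset N'$ is \emph{negligible} if any two $N$-vectors which are congruent modulo $M$ are $\AC$-equivalent. Both positive theorems reduce to the following statement.

\begin{proposition}\label{PropNegligible}
Suppose that $N$ is not Abelian and that either $N=\Gamma\in\X$ or $N$ is virtually soluble. Then there is a non-trivial negligible subgroup.
\end{proposition}

We first deduce the theorems. As in \cite{BLM05} we consider a minimal counterexample, with Zorn's lemma replacing induction on the order.

\begin{proof}[Proof of Theorems \ref{ThMain} and \ref{ThRelative}]
For Theorem \ref{ThMain}, take $N=\Gamma$. Suppose that the $N$-vectors $\gb$ and $\hb$ are $\AC$-equivalent in $\Gamma/N'$ but not in $\Gamma$. Consider the normal subgroups $L\subset N'$ such that $\gb$ and $\hb$ are inequivalent in $\Gamma/L$. This family is closed under unions of chains. Indeed, if some vector equivalent to $\gb$ is congruent to $\hb$ modulo the union of a chain, then it is so modulo one of its members. Let $L$ be a maximal member of the family. Our hypotheses pass to quotients, so we may assume that $L=1$.

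Now $N'\ne1$, and Proposition \ref{PropNegligible} provides a negligible subgroup $M\neq1$. By maximality, $\gb$ is equivalent to an $N$-vector congruent to $\hb$ modulo $M$. Hence $\gb\sim\hb$, a contradiction.
\end{proof}

We shall use two ways of recognizing negligible subgroups. The first isolates a sequence of moves of a kind used in \cite{BLM05} and \cite{Guy18}. To an $N$-vector $\gb$ we attach
$$a=g_1,\quad A=\ncl{a},\quad B=\ncl{g_2,\dots,g_n},\quad C=\ncl{g_2a,g_3,\dots,g_n},$$
so that $AB=CB=N$. We call $\delta$ \emph{admissible} for $\gb$ if $\delta\in C$ and $a\in\ncl{a\delta}$.

\begin{lemma}\label{LemExchange}
Let $M\subset N'$ be a normal subgroup. Suppose that, for every $N$-vector $\gb$, each element of $M$ is congruent modulo $B$ to an admissible element. Then $M$ is negligible.
\end{lemma}

\begin{proof}
Write $m\in M$ as $\delta\beta$ with $\delta$ admissible and $\beta\in B$. The following four steps, in which the other components are unchanged, are $\M$-transformations:
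$$(a,g_2)\to(a,g_2a)\to(a\delta,g_2a)\to(a\delta,g_2)\to(a\delta\beta,g_2).$$
So the first component of any $N$-vector can be multiplied by any element of $M$ within its $\AC$-class. In particular the result is again an $N$-vector. By symmetry we can treat all components in turn.
\end{proof}

Call a normal subgroup $H\subset N$ \emph{decomposable} if $H=(H\cap X)(H\cap Y)$ for all normal subgroups $X,Y$ with $XY=N$. Clearly $N$ is decomposable. If $H$ is decomposable and $L$ is normal, then $[H,L]=[H\cap X,L][H\cap Y,L]$, so $[H,L]$ is decomposable.

\begin{lemma}\label{LemDecomposable}
Let $H_1$ and $H_2$ be decomposable. If $[H_1,H_2]$ centralizes $H_2$, then $[H_1,H_2]$ is negligible.
\end{lemma}

\begin{proof}
Fix an $N$-vector. As $H_1\subset(H_1\cap A)B$ and $H_2\subset(H_2\cap C)B$, each element of $[H_1,H_2]$ is congruent modulo $B$ to some $\delta\in[H_1\cap A,H_2\cap C]$. This $\delta$ lies in $C\cap[A,H_2]$ and centralizes $H_2$. In $\Gamma/\ncl{a\delta}$ we have $a=\delta^{-1}$, so the images of $A$ and $H_2$ commute. Therefore $\delta$, and with it $a$, is trivial in this quotient. Thus $\delta$ is admissible and Lemma \ref{LemExchange} applies.
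\end{proof}

The next lemma is where the absence of operators matters. It rests on the fact that, modulo $B$, the elements conjugating $a$ can be taken in $A$.

\begin{lemma}\label{LemLocSol}
Suppose that $N=\Gamma$, and let $H$ be a locally soluble normal subgroup. Then $[H,\Gamma,\Gamma,\Gamma]'$ is negligible.
\end{lemma}

\begin{proof}
Fix an $N$-vector, and set $A_0=\langle a\rangle^A$ and $Y=A_0\cap C\cap H$. Since $A$ maps onto $\Gamma/B$ and $a$ normally generates $\Gamma/B$, the group $A_0$ also maps onto $\Gamma/B$. The normal subgroup $[H,A,C]$ lies in $H\cap A\cap C$, and hence normalizes $A_0$. Consequently $[H,A,C,A_0]\subset Y$. Reducing modulo $B$ gives $[H,\Gamma,\Gamma,\Gamma]\subset YB$, and so $[H,\Gamma,\Gamma,\Gamma]'\subset Y'B$. By Lemma \ref{LemExchange}, it suffices to show that each $\delta\in Y'$ is admissible.

We have $\delta\in C$. Since $\delta\in A_0'$, there is a finitely generated subgroup $K$ of $A$ containing $a$ such that $\delta\in(\langle a\rangle^K)'$. Let bars denote images in $\Gamma/\ncl{a\delta}$. From $\bar a=\bar\delta^{-1}\in\bar H$ we get $\bar K\subset\bar A\subset\bar H$, so $\bar K$ is soluble. The derived subgroup of $\langle\bar a\rangle^{\bar K}$ is normal in $\bar K$ and contains $\bar a$. Hence $\langle\bar a\rangle^{\bar K}$ is both perfect and soluble, and $\bar a=1$.
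\end{proof}

The second way comes from the proof of \cite[Theorem 2.1]{BLM05}. Given a normal subgroup $P$, we call $x\in\Gamma$ \emph{$P$-full} if $P\subset\ncl{x}$.

\begin{lemma}\label{LemFull}
Let $\kb$ be an $n$-vector all of whose components are $P$-full. If $\gb$ is congruent to $\kb$ modulo $P$ and has a $P$-full component, then $\gb\sim\kb$.
\end{lemma}

\begin{proof}
If $g_i$ is $P$-full, then $\M$-transformations replace $g_j$ by $k_j$ for all $j\ne i$. As $n\ge2$, one more replaces $g_i$ by $k_i$.
\end{proof}

The derived series of a virtually soluble group $K$ is eventually constant. Indeed, let $S$ be a soluble normal subgroup of $K$ of finite index. The groups $K^{(r)}S$ are equal for all $r$ from some $r_0$ on, and then $K^{(r_0)}/K^{(r)}$ is a section of $S$, so its derived length is bounded. We write $K^\infty$ for the last term of the series. It is perfect, and $K/K^\infty$ is soluble.

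\begin{lemma}\label{LemAbsorb}
Let $K$ be a finitely generated subgroup of a locally virtually soluble normal subgroup of $\Gamma$. Let $x\in\Gamma$ and $J=\langle K^\infty,(K^\infty)^x\rangle$. Then $J\subset\ncl{xm}$ for some $m\in J$.
\end{lemma}

\begin{proof}
The group $J$ is perfect. It lies in $\langle K,K^x\rangle$, so it has a soluble normal subgroup $S$ of finite index. Let $L_1,\dots,L_s$ be the maximal normal subgroups of $J$ containing $S$. Every proper normal subgroup $L$ of $J$ lies in some $L_i$, since $LS=J$ would make $J/L$ both soluble and perfect. The groups $J/L_i$ are non-Abelian and simple, so $J$ maps onto their direct product.

For each $i$, choose $y_i\in K^\infty$ such that $y_i$ and $y_i^x$ are not both in $L_i$. As $J/L_i$ has trivial centre, some conjugate of $y_i^x$ in $J/L_i$ differs from $y_i$. Hence there is a single $m\in J$ such that $y_i^{-1}(y_i^x)^m\notin L_i$ for all $i$. But $y_i^{-1}(y_i^x)^m=[y_i,xm]$ belongs to $J\cap\ncl{xm}$. This normal subgroup of $J$ lies in no $L_i$, so it is $J$.
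\end{proof}

\begin{lemma}\label{LemNonSol}
Let $H\subset N$ be a normal subgroup which is locally virtually soluble but not locally soluble. Then $H$ contains a non-trivial negligible subgroup.
\end{lemma}

\begin{proof}
Choose a finitely generated subgroup $K$ of $H$ with $K^\infty\ne1$, and let $P=\ncl{K^\infty}$. Then $P$ is perfect, so $P\subset N'$. By Lemma \ref{LemAbsorb}, every coset of $P$ contains a $P$-full element. In view of Lemma \ref{LemFull}, it is enough to find, for each $N$-vector $\gb$, an element $m\in P\cap B$ such that $am$ is $P$-full.

Write $K^\infty=K_0S$, where $K_0$ is a finitely generated subgroup and $S$ is a soluble normal subgroup of $K^\infty$. Since $P=[P,N]\subset A(P\cap B)$, there is a finitely generated subgroup $K_1$ of $P\cap B$ with $K_0\subset AK_1$. Lemma \ref{LemAbsorb}, applied to $K_1$ and $a$, gives $m\in P\cap B$ such that $\ncl{am}$ contains $K_1^\infty$ and $m$. It then contains $A$ as well. In $\Gamma/\ncl{am}$ the image of $K_1$ is soluble, and hence so are the images of $K_0$ and of $K^\infty$. As $K^\infty$ is perfect, its image is trivial. Thus $am$ is $P$-full.
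\end{proof}

\begin{proof}[Proof of Proposition \ref{PropNegligible}]
Assume that every negligible subgroup is trivial.

We claim that a soluble decomposable subgroup $H$ is central in $N$. By induction on the derived length, $H'$ is central in $N$. Lemma \ref{LemDecomposable} with $H_1=H_2=H$ gives $H'=1$. The same lemma with $H_1=N$ and $H_2=H$ now gives $[N,H]=1$, as claimed.

In particular $N$ is not soluble. If $N$ is virtually soluble, it is therefore not locally soluble, and Lemma \ref{LemNonSol} gives a contradiction. So assume that $N=\Gamma\in\X$. Let $Z$ be the second centre of $\Gamma$. It is nilpotent of class at most $2$, and so $Z\ne\Gamma$.

Every locally virtually soluble normal subgroup $H$ lies in $Z$. Indeed, $H$ is locally soluble by Lemma \ref{LemNonSol}. By Lemma \ref{LemLocSol} the group $[H,\Gamma,\Gamma,\Gamma]$ is Abelian, so $H$ is soluble. Then $[H,\Gamma]$ is soluble and decomposable, hence central.

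An extension of $Z$ by a locally virtually soluble group is locally virtually soluble. Therefore $\Gamma/Z$ has no non-trivial locally virtually soluble normal subgroup. As $\Gamma\in\X$, the group $\Gamma/Z$ has a minimal normal subgroup $H/Z$, which is non-Abelian and thus perfect. Put $P=[H,H,H]$. Then $PZ=H$, so $1\ne P\subset\Gamma'$.

Let $D$ be the centralizer of $H/Z$ in $\Gamma$. This is a normal subgroup which does not contain $P$. Let $x\notin D$ and $X=\ncl{x}$. By minimality $[X,H]Z=H$, so $H/[X,H]$ is nilpotent of class at most $2$ and $P\subset[X,H]\subset X$. Thus all elements outside $D$ are $P$-full. Each coset of $P$ contains such an element, and each normally generating vector has such a component. By Lemma \ref{LemFull}, $P$ is negligible, a contradiction.
\end{proof}

Recall that a \emph{branch group} $G$ acts faithfully on a locally finite rooted tree, transitively on each level, in such a way that every rigid level stabilizer $\operatorname{Rist}(\ell)$ has finite index \cite{Gri00}. Here $\operatorname{Rist}(\ell)$ is the product, over the vertices $v$ of level $\ell$, of the subgroups $\operatorname{Rist}(v)$ of elements supported on the subtree below $v$.

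\begin{proof}[Proof of Corollary \ref{CorBranch}]
Let $\gb$ and $\hb$ be normally generating $n$-vectors of a branch group $G$ which are equivalent modulo $G'$. After Nielsen transformations, all components of $\hb$ are non-trivial. Choose a level $\ell$ on which each of them acts non-trivially, and put $P=\operatorname{Rist}(\ell)'$.

If $x$ moves a vertex $v$ of level $\ell$, we have the standard identity $[x,y,z]=[y,z]$ for $y,z\in\operatorname{Rist}(v)$. By transitivity, $x$ is then $P$-full. Since $P$ fixes level $\ell$, every element of every coset $h_iP$ is $P$-full. The group $G/P$ is virtually Abelian and has the same abelianization as $G$. By Theorem \ref{ThMain}, $\gb$ is equivalent to a vector congruent to $\hb$ modulo $P$, and Lemma \ref{LemFull} concludes the proof.
\end{proof}

\section{The generalized conjecture for virtually free groups}\label{SecVF}

We shall separate the two vectors of Theorem \ref{ThVF} by a mapping degree. Degrees of word maps on compact groups go back to Gerstenhaber and Rothaus \cite{GR62}, and Howie \cite{How02} used degrees of maps to $S^3$ to study normal generation in free products of cyclic groups. The closest construction is that of \cite[Section 4]{SC26}. It takes a degree modulo $2$ on a manifold of representations whose boundary satisfies the defining relations, and compares lifts by doubling this manifold. We follow the same scheme. The difference is that our degree is an integer which does depend on the lift, and we correct it by a determinant.

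Let $n\ge1$. We view $T$ as a subgroup of the group $S^3$ of unit quaternions. The \emph{angle} of $x\in S^3$ is $\arccos(\operatorname{Re}x)\in[0,\pi]$. Thus $a$ has angle $\pi/3$ and $a^4=-a$ has angle $2\pi/3$. Let $\mathbb B\subset S^3$ be the closed ball of elements of angle at most $2\pi/5$. On $\partial\mathbb B$ we have $x^5=1$ and $x\ne1$. We orient $S^3$, and hence $(S^3)^n$ and its submanifold $D=\mathbb B\times(S^3)^{n-1}$.

Let $F=T*F(c,t_2,\dots,t_n)$, so that $G_n=F/\langle c^5\rangle^F$. Each point $x=(x_1,\dots,x_n)$ of $D$ defines a homomorphism $\rho_x\colon F\to S^3$ which is the inclusion on $T$ and sends $c$ to $x_1$ and $t_j$ to $x_j$. For $\wb\in F^n$ define
$$f_\wb\colon D\to(S^3)^n,\qquad f_\wb(x)=(\rho_x(w_1),\dots,\rho_x(w_n)).$$
Suppose that the image of $\wb$ normally generates $G_n$. For $x\in\partial D$, the homomorphism $\rho_x$ is non-trivial and factors through $G_n$, so $f_\wb(x)\ne\one=(1,\dots,1)$. Hence $f_\wb$ has a degree $d(\wb)\in\Z$ over $\one$. It is the signed number of preimages of $\one$, once $\one$ has been made a regular value by a homotopy relative to $\partial D$.

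Let $\varepsilon(\wb)$ be the $n\times n$ matrix whose $i$-th row lists the exponent sums of $c,t_2,\dots,t_n$ in $w_i$. We set
$$\nu(\wb)=5\,d(\wb)-2\det\varepsilon(\wb).$$

\begin{lemma}\label{LemMoves}
An elementary $\AC$-transformation of $\wb$ in $F^n$ preserves $|\nu(\wb)|$.
\end{lemma}

\begin{proof}
The transformation replaces $f_\wb$ by $x\mapsto\Phi_x(f_\wb(x))$, where $(\Phi_x)_{x\in D}$ is a smooth family of diffeomorphisms of $(S^3)^n$ fixing $\one$. The determinant of the differential of $\Phi_x$ at $\one$ is $1$ for a multiplication or a conjugation, and $-1$ for an inversion. Deform $f_\wb$, relative to $\partial D$, to a smooth map $f$ having $\one$ as a regular value. The maps $f$ and $x\mapsto\Phi_x(f(x))$ have the same preimages of $\one$. Since $\Phi_x(\one)$ is independent of $x$, their differentials at such a point differ by composition with the differential of $\Phi_x$ at $\one$. So $d(\wb)$ changes sign under an inversion and is unchanged otherwise. The same is true of $\det\varepsilon(\wb)$.
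\end{proof}

\begin{lemma}\label{LemLift}
The integer $\nu(\wb)$ depends only on the image of $\wb$ in $(G_n)^n$.
\end{lemma}

\begin{proof}
It suffices to compare $\wb$ with the vector $\wb'$ obtained by replacing one component $w_i$ by $w_i\,g^{-1}c^5g$, where $g\in F$. Let $\gamma$ be the $(i,1)$ cofactor of $\varepsilon(\wb)$. Then $\det\varepsilon(\wb')-\det\varepsilon(\wb)=5\gamma$, and we must show that $d(\wb')-d(\wb)=2\gamma$.

Let $\Sigma=\mathbb B_+\cup\mathbb B_-$ be the double of $\mathbb B$, where $\mathbb B_+$ has the orientation of $\mathbb B$ and $\mathbb B_-$ the opposite one. Let $Y=\Sigma\times(S^3)^{n-1}$. The maps $f_{\wb'}$ and $f_\wb$ agree on $\partial D$. Using the former on the positive half of $Y$ and the latter on the negative half, we obtain a map $f=(f_1,\dots,f_n)\colon Y\to(S^3)^n$ of degree $d(\wb')-d(\wb)$.

Define $\sigma\colon\Sigma\to S^3$ by $\sigma(x)=x^5$ on $\mathbb B_+$ and $\sigma=1$ on $\mathbb B_-$. For $0<\phi<\pi$, the point $e^{\mathbf i\phi}$ has exactly two preimages, $e^{\mathbf i\phi/5}$ and $e^{\mathbf i(\phi-2\pi)/5}$. The Jacobian of $x\mapsto x^5$ at a point of angle $\theta$ is $5(\sin5\theta/\sin\theta)^2$, which is positive at both. So $\sigma$ has degree $2$.

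Let $\eta\in H^3(S^3;\Z)$ be the orientation class, and let $\eta_1,\dots,\eta_n\in H^3(Y;\Z)$ be the pullbacks of the orientation classes of the factors of $Y$. The multiplication of $S^3$ pulls $\eta$ back to $\eta\otimes1+1\otimes\eta$. Hence $\psi\mapsto\psi^*\eta$ is a homomorphism from the group of continuous maps $Y\to S^3$ to $H^3(Y;\Z)$. It vanishes on constant maps and on the folding map $Y\to\Sigma\to\mathbb B$, since $\mathbb B$ is contractible.

For $j\ne i$, the map $f_j$ is the word $w_j$ evaluated on constants, the folding map and the last $n-1$ coordinates. The same holds for $f_i$, with a conjugate of $\sigma$ as an extra factor. Therefore
$$f_j^*\eta=2\delta_{ij}\,\eta_1+\sum_{l=2}^n\varepsilon(\wb)_{jl}\,\eta_l,$$
where $\delta_{ij}$ is the Kronecker symbol. The classes $\eta_l$ anticommute and have square zero, so $f_1^*\eta\cdots f_n^*\eta=2\gamma\,\eta_1\cdots\eta_n$. Thus $\deg f=2\gamma$.
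\end{proof}

By these two lemmas, $|\nu|$ is an invariant of the $\AC$-classes of normally generating $n$-vectors of $G_n$.

\begin{proof}[Proof of Theorem \ref{ThVF}]
The derived subgroup of $T$ is the quaternion group of order $8$, and it contains every proper normal subgroup of $T$. So each of $a$ and $a^4$ normally generates $T$. Their orders are prime to $5$. Killing $ac$ or $a^4c$ therefore kills both $c$ and $T$, and the two vectors normally generate $G_n$. They agree in the abelianization because $a^3=-1\in T'$.

Consider their obvious lifts to $F^n$, for which $\varepsilon$ is the identity matrix. The associated maps are restrictions of the orientation preserving diffeomorphisms $x\mapsto(ax_1,x_2,\dots,x_n)$ and $x\mapsto(a^4x_1,x_2,\dots,x_n)$. Since
$$\pi/3<2\pi/5<2\pi/3,$$
the point $a^{-1}$ is interior to $\mathbb B$, whereas $a^{-4}\notin\mathbb B$. So $d=1$ and $\nu=3$ for the first vector, while $d=0$ and $\nu=-2$ for the second.
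\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCell}]
Let $L$ be a finite presentation complex of $G_1$. Let $X$ and $X'$ be obtained by attaching a $2$-cell along $u=ac$ and along $v=a^4c$ respectively. Both complexes are simply connected. Since $v$ normally generates $G_1$ and $u\in v[G_1,G_1]$, the element $u$ is a product of conjugates of $v^{\pm1}$ with exponent sum $1$. Such an expression extends the identity of $L$ to a map $X\to X'$ inducing an isomorphism $H_2(X,L)\to H_2(X',L)$. By the five lemma and Whitehead's theorem this map is a homotopy equivalence. It is simple because the trivial group has trivial Whitehead group.

Suppose that there is a $3$-deformation from $X$ to $X'$ relative to $L$. By the relative form of Wright's theorem \cite[Lemma 2.1]{SC26}, there are then $n\ge1$ and an automorphism $\varphi$ of $G_n$, equal to the identity on $G_1$, such that
$$(u,t_2,\dots,t_n)\sim(v,\varphi(t_2),\dots,\varphi(t_n)).$$
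Choose a lift of the right-hand side whose first component is $a^4c$. Then $d=0$ because $a^{-4}\notin\mathbb B$. Also $\det\varepsilon=\pm1$, because $\varphi$ induces an automorphism of the largest torsion-free Abelian quotient $\Z^{n-1}$ of $G_n$. So $|\nu|=2$ on the right and $|\nu|=3$ on the left, a contradiction.
\end{proof}

\section{The generalized conjecture in the range $n>w(G)$}\label{SecWeight}

To prove Theorem \ref{ThWeight} we transfer two classical arguments from unimodular rows to normally generating vectors: the topological lower bound for the stable rank \cite{Vas71} and the upper bound of Bass \cite{Bas64}.

For a commutative ring $R$, let $E_3(R)$ be the group generated by the elementary $3\times3$ matrices $e_{ij}(r)$. The relations $[e_{ij}(r),e_{jk}(s)]=e_{ik}(rs)$, for distinct $i,j,k$, show that $E_3(R)$ is perfect, that it is normally generated by $e=e_{12}(1)$, and that it is finitely generated if $R$ is a finitely generated ring.

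For $X\subset E_3(R)$, let $\ell(X)$ be the smallest ideal modulo which all matrices in $X$ are scalar. The normal structure theorem of Wilson and Golubchik \cite{Wil72,Gol73}, see also \cite{Vas81}, states that for each subgroup $H$ of $\operatorname{GL}_3(R)$ normalized by $E_3(R)$ there is an ideal $I$ such that the elements of $H$ are scalar modulo $I$ and $e_{ij}(I)\subset H$ for all $i\ne j$. It follows that
\begin{equation}\label{EqLevel}
e_{12}(r)\in\langle X\rangle^{E_3(R)}\quad\text{for all }r\in\ell(X).
\end{equation}
In particular, $X$ normally generates $E_3(R)$ if and only if $\ell(X)=R$.

\begin{lemma}\label{LemStable}
Let $R$ be Noetherian of finite Krull dimension and let $m\ge\dim R+2$. Then every normally generating $m$-vector of $E_3(R)$ is $\AC$-equivalent to $(e,\dots,e)$.
\end{lemma}

\begin{proof}
Let $\gb$ be such a vector. We arrange, by induction on $k\le\dim R+1$, that every prime containing $J_k=\ell(g_1,\dots,g_k)$ has height at least $k$. For $k=0$ there is nothing to do. Suppose that this is achieved for some $k\le\dim R$.

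Among the finitely many primes minimal over $J_k$, call \emph{bad} those which contain $\ell(g_{k+1})$ and \emph{good} the others. No bad prime contains $\ell(g_{k+2},\dots,g_m)$, and no bad prime contains a good one. By prime avoidance, some $r\in\ell(g_{k+2},\dots,g_m)$ lies in all good primes and in no bad prime. By \eqref{EqLevel}, replacing $g_{k+1}$ with $g_{k+1}e_{12}(r)$ is an $\M$-transformation. The new component is non-scalar modulo each prime minimal over $J_k$. Hence a prime containing the new ideal $J_{k+1}$ strictly contains one of these primes, and has height at least $k+1$.

In the end the first $\dim R+1$ components normally generate $E_3(R)$. We can then replace the last component by $e$, and afterwards all the others.
\end{proof}

For $y=(y_1,\dots,y_8)\in R^8$, put $u(y)=U_+U_-h^{-1}$, where
$$U_+=\begin{pmatrix}1&y_1&y_2\\0&1&y_3\\0&0&1\end{pmatrix},\qquad
U_-=\begin{pmatrix}1&0&0\\y_4&1&0\\y_5&y_6&1\end{pmatrix},$$
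$$h=\begin{pmatrix}1-y_7&y_7&0\\-y_7&1+y_7&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1-y_8&y_8\\0&-y_8&1+y_8\end{pmatrix}.$$
The two factors of $h$ are $e_{21}(1)e_{12}(y_7)e_{21}(-1)$ and $e_{32}(1)e_{23}(y_8)e_{32}(-1)$, so $u(y)\in E_3(R)$. Let $q(t)=t^2+3t+3$, a polynomial without real roots.

\begin{lemma}\label{LemChart}
If $R$ is a field, $q(y_8)\ne0$ and $u(y)$ is scalar, then $y=0$. Moreover, the map $u\colon\R^8\to\SL_3(\R)$ is a local diffeomorphism at $0$.
\end{lemma}

\begin{proof}
Suppose that $U_+U_-=\lambda h$ for a scalar $\lambda$. Then $\lambda^3=1$. Comparing $(3,3)$ entries gives $1=\lambda(1+y_8)$, whence $y_8q(y_8)=(1+y_8)^3-1=0$. So $y_8=0$ and $\lambda=1$. Comparing lower right $2\times2$ minors gives $1=1+y_7$. Thus $h=1$ and $U_+=U_-=1$. For the last assertion, observe that the eight partial derivatives of $u$ at $0$ form a basis of the space of traceless matrices.
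\end{proof}

\begin{proof}[Proof of Theorem \ref{ThWeight}]
$(i)$. Write the points of $\R^{8n}$ as $y=(y^1,\dots,y^n)$ with $y^j\in\R^8$, and let $S$ be the unit sphere. Let $R$ be the ring of real functions on $S$ generated by $1$, the coordinates, and the functions $1/q(y^j_8)$. It is finitely generated. It is a domain, since it consists of analytic functions on a connected manifold. So $E=E_3(R)$ is a finitely generated perfect linear group of weight one.

For $k\ge1$, let $\phi_k$ be the polynomial self-map of $\R^{8n}$ which replaces the first two coordinates $s,t$ by the real and imaginary parts of $(s+\mathbf it)^k$ and keeps the others. With $(z^1,\dots,z^n)=\phi_k(y)\in R^{8n}$, set
$$\gb_k=(u(z^1),\dots,u(z^n))\in E^n.$$
Suppose that all components of $\gb_k$ are scalar modulo a maximal ideal. By Lemma \ref{LemChart}, all coordinates of $\phi_k(y)$ lie in this ideal. Then so does $(s^2+t^2)^k$, and hence so does $|y|^2=1$, which is absurd. Therefore $\gb_k$ normally generates $E$.

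Let $\Lambda=\SL_3(\R)^n$ and $V=\Lambda\setminus\{\one\}$. Let $\kappa\in H_{8n-1}(V;\Z)$ be the class of a small sphere around $\one$. As $\Lambda$ is a connected non-compact manifold of dimension $8n$, we have $H_{8n}(\Lambda)=0$. By the exact sequence of the pair $(\Lambda,V)$, the class $\kappa$ has infinite order.

Evaluation at a point of $S$ is a non-trivial homomorphism $E\to\SL_3(\R)$. So a normally generating $n$-vector $\gb$ of $E$ is a continuous map $S\to V$, and defines a class $\gb_*[S]\in H_{8n-1}(V)$. Each element of $E$ is a product of elementary matrices, hence is homotopic to the constant map $1$. Conjugating a component therefore does not change $\gb_*[S]$. An elementary Nielsen transformation composes $\gb$ with a homeomorphism of $\Lambda$ fixing $\one$, and such a homeomorphism sends $\kappa$ to $\pm\kappa$. The condition $\gb_*[S]=\pm k\kappa$ is thus invariant under $\AC$-equivalence.

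By Lemma \ref{LemChart}, the map $u\times\dots\times u$ sends $\R^{8n}\setminus\{0\}$ into $V$ and sends a generator of $H_{8n-1}(\R^{8n}\setminus\{0\})$ to $\pm\kappa$. The map $\phi_k\colon S\to\R^{8n}\setminus\{0\}$ has degree $k$. So $(\gb_k)_*[S]=\pm k\kappa$, and the vectors $\gb_k$ are pairwise inequivalent.

$(ii)$. Let $E$ be the group constructed above for $n=2$. By $(i)$ and Lemma \ref{LemStable}, there is a largest integer $r\ge2$ such that $E$ has two inequivalent normally generating $r$-vectors. Let $G=E\times\Z^r$ and $P=E\times\{0\}$. Since $E$ is perfect, a normal subgroup of $G$ which projects onto $E$ contains $P$. Hence each element $(e,z)$ is $P$-full, and a vector normally generates $G$ exactly when its two projections normally generate $E$ and $\Z^r$. In particular $w(G)=r$. Pairing two inequivalent normally generating $r$-vectors of $E$ with one and the same basis of $\Z^r$ shows that $G$ does not satisfy $\GACC$.

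Let now $m>r$. For a generating $m$-vector $\zb$ of $\Z^r$, put $\kb(\zb)=((e,z_1),\dots,(e,z_m))$. By the choice of $r$, each normally generating $m$-vector of $E$ is equivalent to $(e,\dots,e)$. So each normally generating $m$-vector of $G$ is equivalent to some $\kb(\zb)$. An elementary Nielsen transformation $\tau$ takes $\kb(\zb)$ to a vector which is congruent to $\kb(\tau\zb)$ modulo $P$ and still has a $P$-full component. By Lemma \ref{LemFull}, $\kb(\zb)\sim\kb(\tau\zb)$. Any two generating $m$-vectors of $\Z^r$ are related by Nielsen transformations, so $G$ satisfies $\GACCw$.
\end{proof}

\end{document}
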